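\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dual}{^{\vee}}
\newcommand{\comp}{\circ}
\newcommand{\mor}[1]{\xrightarrow{#1}}
\newcommand{\cat}[1]{{\mathbf{#1}}}
\newcommand{\fun}[1]{\mathsf{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Niv}{\widetilde{\mathrm{N}}}
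\newcommand{\Con}{\mathrm{N}}
\newcommand{\FM}[1]{\Phi_{#1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\rd}{\mathbf{R}}
\newcommand{\ld}{\mathbf{L}}
\newcommand{\lotimes}{\overset{\ld}{\otimes}}
\newcommand{\ExFun}{\cat{ExFun}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\ki}{\mathcal{I}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\sod}{\ko_{\Delta}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Fourier--Mukai kernels and the Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Derived categories, Fourier--Mukai functors, algebraic cycles}

\subjclass[2020]{14F08, 14C30, 18G80}

\begin{abstract}
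For a smooth complex projective variety $X$, we classify a natural family of Fourier--Mukai endofunctors of $\Db(X\times\PP^m)$ and find all their kernels. The answer is given by the algebraic cycles on $X$. It follows that the Hodge conjecture and its generalization by Grothendieck are equivalent to statements about the set of kernels of an explicit functor, and that uniqueness of the kernel is not a constructible condition in families. We also show that the exact functors between the derived categories of two varieties of positive dimension never form a triangulated category.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

If $X_1$ and $X_2$ are smooth projective varieties, every $\ke\in\Db(X_1\times X_2)$ gives rise to the \emph{Fourier--Mukai functor}
\[
\FM{\ke}:=\rd(p_2)_*(\ke\lotimes p_1^*(-))\colon\Db(X_1)\longrightarrow\Db(X_2),
\]
and one says that $\ke$ is a \emph{kernel} of any exact functor isomorphic to $\FM{\ke}$. The usual operations on such a functor, like deforming it or letting it act on cohomology, are really performed on the kernel. So it matters how much of the kernel the functor remembers.

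The kernel is unique if the functor is fully faithful, by Orlov's theorem \cite{O}, and under suitable vanishing assumptions on negative $\Ext$ groups (see \cite{CS1,Ge}). It is always unique if the functor is given at the dg level, by To\"en's theorem \cite{To}. On the other hand, Canonaco and Stellari found in \cite{CS2} a functor with two kernels on every elliptic curve, starting from an example of C\u{a}ld\u{a}raru \cite[Example 6.5]{C1}. They also proved that a functor always determines the cohomology sheaves of its kernels. Later, exact functors with no kernel at all were constructed (see \cite{RVN} and, for a recent small example, \cite{CO}), disproving a conjecture in \cite{BLL}. These results leave two questions.

\medskip
\begin{itemize}
\item[(A)] {\it When do two kernels with the same cohomology sheaves define isomorphic functors? In particular, what is the set of all kernels of a given functor?}
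\medskip
\item[(B)] {\it Does the category $\ExFun(\Db(X_1),\Db(X_2))$ of exact functors carry any triangulated structure?}
\end{itemize}
\medskip

Kernels with prescribed cohomology sheaves are described by $\Ext$ groups, so one might expect that (A) has an answer in terms of coherent cohomology. We show that, already for two line bundles on the diagonal, the answer is dictated by algebraic cycles.

Let $X$ be a smooth complex projective variety, let $m\ge0$ and assume that $Z:=X\times\PP^m$ has dimension $d>0$. We set $\kn:=\Delta_*(\omega_X\boxtimes\omega_{\PP^m}^{\otimes2})[d]\in\Db(Z\times Z)$. Every $\gamma\in\Ext^1(\sod,\kn)$ fits into a distinguished triangle
\begin{equation}\label{eqn:tri}
\kn\longrightarrow\ke_\gamma\longrightarrow\sod\mor{\ \gamma\ }\kn[1].
\end{equation}
The objects $\ke_\gamma$ are all the kernels with the same cohomology sheaves as $\sod\oplus\kn$. As the automorphisms of these two sheaves are scalars, $\ke_\gamma\iso\ke_{\gamma'}$ if and only if $\gamma\in\CC^*\gamma'$. The two examples on curves in \cite[Sect.\ 3]{CS2} are of this form, with $d=1$.

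Inside the Hochschild homology group $\HH_{-k}(X)=\bigoplus_pH^{p+k}(X,\Omega^p_X)$ consider, for $k\ge0$, the subspace
\[
\HH_{-k}^{\alg}(X):=\sum_{S,\Gamma}\Gamma_*H^k(S,\ko_S),
\]
where $S$ runs through the smooth projective varieties of dimension $k$ and $\Gamma$ through the algebraic cycles on $S\times X$. For $k=0$ this is the span of the algebraic classes. For $k=1$ it is the tangent space to the algebraic part of the intermediate Jacobians. We put $\HH_1^{\alg}(X):=0$ and
\begin{align*}
W_m(X)&:=\bigoplus_{k=-1}^{m-1}\HH_{-k}(X)\otimes H^0(\PP^m,\Omega^{k+1}(m+1)),\\
W_m^{\alg}(X)&:=\bigoplus_{k=-1}^{m-1}\HH^{\alg}_{-k}(X)\otimes H^0(\PP^m,\Omega^{k+1}(m+1)).
\end{align*}
Our main result, proved in Section \ref{sect:class}, answers (A) completely for these kernels.

\begin{thm}\label{thm:main1}
There is an isomorphism $\Ext^1(\sod,\kn)\iso W_m(X)\dual$ with the following property. The exact functors $\FM{\ke_\gamma}$ and $\FM{\ke_{\gamma'}}$ are isomorphic if and only if, for some $c\in\CC^*$, the linear forms $\gamma$ and $c\gamma'$ agree on $W_m^{\alg}(X)$.
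\end{thm}

Together with the uniqueness of the cohomology sheaves \cite[Thm.\ 1.2]{CS2}, this determines all the kernels of each $\FM{\ke_\gamma}$. In particular, those of
\[
\fun{F}_{X,m}:=\id\oplus\bigl(-\otimes(\omega_X\boxtimes\omega_{\PP^m}^{\otimes2})[d]\bigr)
\]
are exactly the $\ke_\gamma$ such that $\gamma$ vanishes on $W_m^{\alg}(X)$.

Hodge theory provides a subspace $W_m^{\Hdg}(X)\subseteq W_m(X)$ containing $W_m^{\alg}(X)$ (see Section \ref{subsect:cycles}). For $m=1$ it is the span of the rational Hodge classes. Thus $\ke_\gamma$ is a kernel of $\fun{F}_{X,m}$ whenever $\gamma$ vanishes on $W_m^{\Hdg}(X)$, and we call these the \emph{expected} kernels. In Section \ref{sect:Hodge} we deduce the following.

\begin{thm}\label{thm:main2}
{\rm (i)} The Hodge conjecture holds for $X$ if and only if $\fun{F}_{X,1}$ has only the expected kernels.

{\rm (ii)} The generalized Hodge conjecture holds for all smooth complex projective varieties if and only if $\fun{F}_{X,m}$ has only the expected kernels for all $X$ and $m$.
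\end{thm}

We do not prove any new case of these conjectures, nor do we solve (A) for arbitrary kernels. What Theorem \ref{thm:main2} shows is that a general solution of (A) would have to decide them. Where the cycles are known, the result is unconditional. For instance, if $X$ is a K3 surface, then $\fun{F}_{X,1}$ has a unique kernel precisely when $X$ has Picard number $20$. Hence uniqueness of the kernel is not a constructible condition in algebraic families (Corollary \ref{cor:K3}).

\medskip

Question (B) is recorded as open in \cite[Sect.\ 2.1]{CS2}. When one of the varieties is $\PP^1$, a triangulated structure making $\ke\mapsto\FM{\ke}$ exact is excluded by \cite[Cor.\ 2.7]{CS2}. In Section \ref{sect:ExFun} we settle (B) by a short argument.

\begin{thm}\label{thm:main3}
If $X_1$ and $X_2$ are smooth complex projective varieties of positive dimension, then $\ExFun(\Db(X_1),\Db(X_2))$ admits no triangulated structure.
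\end{thm}

The proof of Theorem \ref{thm:main1} regards $\gamma$ as a linear form on a Hochschild homology group. The functor $\FM{\ke_\gamma}$ only remembers the values of $\gamma$ on cycles made of morphisms of non-positive degree (Section \ref{sect:split}). Such morphisms preserve the truncations of a complex, and a d\'evissage then expresses those cycles through Chern characters of families of sheaves on $X$. Conversely, Gaussian maps show that every family contributes.

The first step is close in spirit to the spectral sequence of Neumann and Szymik \cite{NS}, which compares Hochschild cohomology with the graded centre. The second is modelled on d\'evissage in $K$-theory \cite{Q}. The spaces $\HH^{\alg}_{-k}(X)$ are the extreme Hodge components of the correspondence (or niveau) filtration studied by Friedlander and Mazur \cite{FrM} and by Vial \cite{V}. There are well-known categorical formulations of the Hodge conjecture in terms of the Chern character of a dg-category (see, for example, \cite{Pe}). To our knowledge, its relation with the isomorphism problem for exact functors is new.

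\medskip

\noindent{\bf Notation.} We work over $\CC$. Varieties are irreducible, categories and functors are $\CC$-linear, and Hochschild homology and differential forms are always taken relative to $\CC$. A \emph{function field} is a finitely generated extension $K$ of $\CC$, and $X_K:=X\times\spec K$. Morphisms of exact functors are natural transformations compatible with shifts. When we just say \emph{natural}, this compatibility is not required. Complexes are graded cohomologically, and $\tau:=\tau^{\le0}$.

\section{Algebraic cycles and Hochschild homology}\label{sect:prel}

This section collects the facts about cycles and dg-categories which are used later. Throughout, $X$ is a smooth projective variety.

\subsection{The niveau filtration}\label{subsect:cycles}
For $p,k\ge0$ we have three Hodge substructures
\[
\Niv^pH^{2p+k}(X)\subseteq\Con^pH^{2p+k}(X)\subseteq\Con_{\Hdg}^pH^{2p+k}(X)
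\]
of $H^{2p+k}(X,\QQ)$. The first is the sum of the spaces $\Gamma_*H^k(S,\QQ)$, with $S$ smooth and projective of dimension $k$ and $\Gamma\in\CH^{p+k}(S\times X)$. The second consists of the classes supported in codimension $p$. The third is the largest Hodge substructure whose complexification lies in the step $F^p$ of the Hodge filtration. The generalized Hodge conjecture \cite{Gr} asserts that the last two coincide, and its case $k=0$ is the Hodge conjecture.

By definition, $\HH^{\alg}_{-k}(X)=\bigoplus_p(\Niv^pH^{2p+k}(X))^{p,p+k}$. We set
\[
\HH^{\Hdg}_{-k}(X):=\bigoplus_p(\Con_{\Hdg}^pH^{2p+k}(X))^{p,p+k},\qquad\HH_1^{\Hdg}(X):=0,
\]
and define $W_m^{\Hdg}(X)$ like $W_m^{\alg}(X)$, with $\HH^{\Hdg}_{-k}(X)$ in place of $\HH^{\alg}_{-k}(X)$.

If $S$ is a smooth projective variety and $\kg$ is a coherent sheaf on $X\times S$, we denote by $\ch^{(k)}(\kg)$ the K\"unneth component of $\ch(\kg)$ in $\HH_{-k}(X)\otimes H^0(S,\Omega^k_S)$.

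\begin{lem}\label{lem:cycles}
{\rm (i)} We always have $\ch^{(k)}(\kg)\in\HH^{\alg}_{-k}(X)\otimes H^0(S,\Omega_S^k)$.

{\rm (ii)} Let $\lambda$ be a linear form on $\HH_{-k}(X)$ which is not zero on $\HH^{\alg}_{-k}(X)$, and let $m\ge k$. Then $(\lambda\otimes\id)(\ch^{(k)}(\kg))\ne0$ for some $S$ of dimension $m$ and some vector bundle $\kg$ on $X\times S$.
\end{lem}

\begin{proof}
If $\dim S=k$, then $H^0(S,\Omega^k_S)$ is dual to $H^k(S,\ko_S)$, and $\ch^{(k)}(\kg)$ is, up to sign, the map $H^k(S,\ko_S)\to\HH_{-k}(X)$ induced by the correspondence $\ch(\kg)$. This proves (i) in that case. If $\dim S>k$, we restrict to a smooth complete intersection of dimension $k$ (to a point, if $k=0$). The restriction is injective on holomorphic $k$-forms by the Lefschetz hyperplane theorem. If $\dim S<k$, there is nothing to prove.

The Chern characters of vector bundles span the algebraic classes, whence (ii) holds for $m=k$. For $m>k$, pull back to $X\times S\times\PP^{m-k}$.
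\end{proof}

\subsection{Hochschild homology}\label{subsect:HH}
Let $\cat{C}$ be a small dg-category and $M$ a $\cat{C}$-bimodule. The groups $\HH_*(\cat{C},M)$ are computed by the usual complex of chains $f_0\otimes f_1\otimes\dots\otimes f_r$, where $f_0$ is in $M$, the other $f_i$ are morphisms of $\cat{C}$, and the sequence is cyclically composable. They are functorial in the pair $(\cat{C},M)$. We write $\HH_*(\cat{C})$ when $M=\cat{C}$.

For a regular separated noetherian scheme $Y$, let $\cat{C}_Y$ be the dg-enhancement of $\Db(Y)$ whose objects are bounded complexes of vector bundles and whose morphisms are \v{C}ech complexes for a finite affine cover. It is quasi-equivalent to the enhancement by injective resolutions (see \cite{LS}). We use the following standard facts.

\begin{itemize}
\item[(H1)] A $\cat{B}$-$\cat{C}$-bimodule which is perfect over $\cat{C}$ induces a map $\HH_*(\cat{B})\to\HH_*(\cat{C})$. This construction is compatible with composition and additive on distinguished triangles of bimodules. In particular, $\HH_*$ is Morita invariant (see \cite{K1} and \cite[Sect.\ 5.3]{K3}). Moreover, the shuffle product gives $\HH_*(\cat{B})\otimes\HH_*(\cat{C})\iso\HH_*(\cat{B}\otimes\cat{C})$.
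\smallskip
\item[(H2)] For a smooth variety $Y$ there is the Hochschild--Kostant--Rosenberg isomorphism $\HH_i(\cat{C}_Y)\iso\bigoplus_{p-q=i}H^q(Y,\Omega^p_Y)$, compatible with products and with restriction to open subsets (see \cite{K2,Sw}). For $Y$ projective, it sends the class of the identity of an object to the Chern character of that object (see \cite{C2} and \cite[Sect.\ 2.2]{Po}). For a function field $K$, it becomes the ring isomorphism $\HH_*(K)\iso\Omega^*_K$ given by $a_0\otimes\dots\otimes a_r\mapsto\frac1{r!}a_0\,da_1\wedge\dots\wedge da_r$.
\end{itemize}

If $K$ is a function field, then $\cat{C}_X\otimes K\to\cat{C}_{X_K}$ is a Morita equivalence, and so
\begin{equation}\label{eqn:Kun}
\HH_i(\cat{C}_{X_K})\iso\bigoplus_k\HH_{-k}(X)\otimes\Omega_K^{k+i}.
\end{equation}
For a finite extension $K'$ of $K$ we have $\Omega^*_{K'}=K'\otimes_K\Omega_K^*$, and the field trace extends to $\Tr\colon\Omega^*_{K'}\to\Omega^*_K$.

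\begin{lem}\label{lem:trace}
Let $S$ be a smooth projective variety whose function field $K'$ is a finite extension of $K$, and let $\kg$ be a coherent sheaf on $X\times S$. Regard $\kg|_{X_{K'}}$ as a coherent sheaf on $X_K$ with an action of $K'$. Then the induced map $\Omega^1_{K'}=\HH_1(K')\to\HH_1(\cat{C}_{X_K})$ is
\[
\eta\longmapsto\sum_{k\ge0}(\id\otimes\Tr)(\ch^{(k)}(\kg)\wedge\eta).
\]
In particular, its image lies in $\bigoplus_k\HH^{\alg}_{-k}(X)\otimes\Omega_K^{k+1}$.
\end{lem}

\begin{proof}
The map is induced by the composition
\[
K'\mor{\kg\otimes(-)}\cat{C}_{X_{K'}}\otimes K'\longrightarrow\cat{C}_{X_{K'}}\longrightarrow\cat{C}_{X_K},
\]
where the second arrow is the action of $K'$ and the third is the push-forward. The first arrow sends $\eta$ to $[\id_{\kg}]\otimes\eta$. By (H2), the class $[\id_\kg]$ corresponds under \eqref{eqn:Kun} to $\sum_k\ch^{(k)}(\kg)$, because $H^q(S,\Omega_S^p)$ restricts to zero at the generic point for $q>0$. Under the Morita equivalence above, the second arrow is the tensor product of $\id_{\cat{C}_X}$ and of the multiplication of $K'$, so it induces the wedge product. The third is the tensor product of $\id_{\cat{C}_X}$ and of the restriction of scalars. The latter induces an $\Omega^*_K$-linear map $\Omega^*_{K'}\to\Omega^*_K$ which is the field trace in degree $0$, hence it induces $\Tr$. The last assertion follows from Lemma \ref{lem:cycles}.
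\end{proof}

\subsection{D\'evissage}\label{subsect:dev}
Applying $\tau$ to all the complexes of morphisms of $\cat{C}$ we get a dg-subcategory $\tau\cat{C}$ with the same objects and the same homotopy category $H^0(\cat{C})$. Similarly, $\tau M$ is a $\tau\cat{C}$-bimodule. We call \emph{visible} the classes in
\[
\Vis(\cat{C},M):=\im\bigl(\HH_1(\tau\cat{C},\tau M)\to\HH_1(\cat{C},M)\bigr).
\]
This subspace is functorial in $(\cat{C},M)$ and invariant under quasi-equivalences. Its name is explained by Lemma \ref{lem:crit} below. We write $\Vis(\cat{C})$ when $M=\cat{C}$.

\begin{prop}\label{prop:dev}
Let $K$ be a function field.

{\rm (i)} Under \eqref{eqn:Kun} we have $\Vis(\cat{C}_{X_K})\subseteq\bigoplus_k\HH^{\alg}_{-k}(X)\otimes\Omega_K^{k+1}$.

{\rm (ii)} Every closed endomorphism of degree $-1$ of an object of $\cat{C}_{X_K}$ has zero class in $\HH_1(\cat{C}_{X_K})$.
\end{prop}

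\begin{proof}
A Hochschild chain involves finitely many objects. Let $\ka$ be their direct sum, $\ki$ a bounded below injective resolution of $\ka$, and $\Lambda:=\tau\Hom^\bullet(\ki,\ki)$. By Morita invariance, it is enough to study the map
\[
\theta\colon\HH_1(\Lambda)\longrightarrow\HH_1(\cat{C}_{X_K})
\]
induced by the dg-module $\ki$ over $\Lambda\otimes\ko_{X_K}$.

The dg-algebra $\Lambda$ has no elements of positive degree, and those of degree $0$ are closed. Hence it preserves the subcomplexes $\tau^{\le j}\ki$. The quotient $\tau^{\le j}\ki/\tau^{\le j-1}\ki$ is $\Lambda$-linearly quasi-isomorphic to $H^j(\ka)[-j]$, on which $\Lambda$ acts through $H^0(\Lambda)=\End(\ka)$. This is a finite dimensional $K$-algebra, as $X_K$ is projective over $K$. We filter each $H^j(\ka)$ by the powers of its Jacobson radical and decompose the subquotients under the resulting semisimple algebra. By the additivity in (H1), $\theta$ is then a finite sum, with signs, of maps
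\begin{equation}\label{eqn:fact}
\HH_1(\Lambda)\longrightarrow\HH_1(D)\longrightarrow\HH_1(\cat{C}_{X_K}),
\end{equation}
where $D$ is a simple quotient of $H^0(\Lambda)$ and the second arrow is induced by a coherent sheaf $\kg_0$ on $X_K$ with a morphism of $K$-algebras $D\to\End(\kg_0)$. An element of degree $-1$ of $\Lambda$ maps to zero in $D$, and this proves (ii).

The centre $K'$ of $D$ is a finite extension of $K$. The composition $\HH_1(D)\to\HH_1(K')\to\HH_1(D)$ of restriction and extension of scalars is induced by the $D$-bimodule $D\otimes_{K'}D\iso D^{\oplus r}$, where $r=\dim_{K'}D$. So it is multiplication by $r$, and $\HH_1(K')\to\HH_1(D)$ is surjective. The action of $K'$ makes $\kg_0$ a coherent sheaf on $X_{K'}$, which extends to $X\times S$ for a smooth projective model $S$ of $K'$. Therefore the image of \eqref{eqn:fact} lies in the image of the map in Lemma \ref{lem:trace}, and (i) follows.
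\end{proof}

\section{Splitting extensions of functors}\label{sect:split}

The aim of this section is to decide when an extension of kernels splits as an extension of functors. We start with bimodules.

\subsection{A criterion for bimodules}
Let $\cat{C}$ be a small dg-category, and denote by $\D(\cat{C}^e)$ the derived category of $\cat{C}$-bimodules. The dual of a bimodule $M$ is defined by $M\dual(A,B):=\Hom_\CC(M(B,A),\CC)$. The Hochschild cochain complex of $M\dual$ is dual to the Hochschild chain complex of $M$, whence
\begin{equation}\label{eqn:dual}
\Hom_{\D(\cat{C}^e)}(\cat{C},M\dual[1])\iso\HH_1(\cat{C},M)\dual,
\end{equation}
naturally in the pair $(\cat{C},M)$.

\begin{lem}\label{lem:crit}
Let $M\dual\to E\to\cat{C}\mor{\gamma}M\dual[1]$ be a distinguished triangle in $\D(\cat{C}^e)$. The morphism of $H^0(\cat{C})$-bimodules $H^0(E)\to H^0(\cat{C})$ has a section if and only if the linear form $\gamma$ vanishes on $\Vis(\cat{C},M)$.
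\end{lem}

\begin{proof}
Set $\cat{B}:=\tau\cat{C}$ and $Q:=(\tau M)\dual$. The category $\D(\cat{B}^e)$ has a standard t-structure, whose heart consists of the $H^0(\cat{C})$-bimodules. The bimodule $Q$ lies in non-negative degrees, and $M\dual\to Q$ is an isomorphism on $H^i$ for $i\ge0$. Complete the composition
\[
\gamma'\colon\cat{B}\longrightarrow\cat{C}\mor{\gamma}M\dual[1]\longrightarrow Q[1]
\]
to a distinguished triangle $Q\to E'\to\cat{B}\mor{\gamma'}Q[1]$ in $\D(\cat{B}^e)$. By the naturality of \eqref{eqn:dual}, $\gamma'=0$ if and only if $\gamma$ vanishes on $\Vis(\cat{C},M)$. The object $E'$ is obtained from $E$ by pulling back along $\cat{B}\to\cat{C}$ and pushing out along $M\dual\to Q$. By the five lemma, neither operation changes $H^0(E)\to H^0(\cat{C})$. So we must show that $\gamma'=0$ if and only if $H^0(E')\to H^0(\cat{B})$ has a section.

One implication is obvious. For the other, let $s$ be a section. The connecting map $H^*(\cat{B})\to H^{*+1}(Q)$ is a morphism of $H^*(\cat{B})$-bimodules which kills the identities, hence it is zero. It follows that $\tau^{<0}E'\to\tau^{<0}\cat{B}$ is an isomorphism. Writing $[-]$ for $\Hom_{\D(\cat{B}^e)}(\cat{B},-)$, we get a commutative diagram with exact rows
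\[
\begin{array}{ccccccc}
{[\tau^{<0}E']}&\longrightarrow&{[E']}&\longrightarrow&{[\tau^{\ge0}E']}&\longrightarrow&{[(\tau^{<0}E')[1]]}\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
{[\tau^{<0}\cat{B}]}&\longrightarrow&{[\cat{B}]}&\longrightarrow&{[H^0(\cat{B})]}&\longrightarrow&{[(\tau^{<0}\cat{B})[1]]}
\end{array}
\]
whose outer vertical arrows are bijective. The image of $\id_{\cat{B}}$ in $[H^0(\cat{B})]$ lifts to the element $\cat{B}\to H^0(\cat{B})\mor{s}H^0(E')\to\tau^{\ge0}E'$ of $[\tau^{\ge0}E']$. By a diagram chase, $\id_{\cat{B}}$ lifts to $[E']$, that is, $\gamma'=0$.
\end{proof}

\subsection{From bimodules to exact functors}\label{subsect:functors}
Let $Z$ be any smooth projective variety of dimension $d>0$, let $L$ be a line bundle on $Z$ and set $\kn:=\Delta_*(\omega_Z\otimes L^{-1})[d]$. For $\gamma\in\Ext^1(\sod,\kn)$ we define $\ke_\gamma$ by \eqref{eqn:tri} and put $\fun{F}_\gamma:=\FM{\ke_\gamma}$. We obtain morphisms of exact functors
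\begin{equation}\label{eqn:ext}
\FM{\kn}\mor{\ \iota_\gamma\ }\fun{F}_\gamma\mor{\ \pi_\gamma\ }\id.
\end{equation}

The objects $\kb\dual\boxtimes\ka$, for $\ka,\kb\in\cat{C}_Z$, classically generate $\Db(Z\times Z)$ (see \cite[Lemma 3.4.1]{BB}). Hence, as in \cite[Sect.\ 8.3]{To}, sending $\ke$ to the bimodule
\[
(\ka,\kb)\longmapsto\rd\Hom(\kb\dual\boxtimes\ka,\ke)\iso\rd\Hom(\ka,\FM{\ke}(\kb))
\]
defines a fully faithful exact functor $\Db(Z\times Z)\to\D(\cat{C}_Z^e)$. It sends $\sod$ to $\cat{C}_Z$. By Serre duality it sends $\kn$ to $M_L\dual$, where $M_L(\ka,\kb):=\cat{C}_Z(\ka,\kb\otimes L)$. Thus \eqref{eqn:dual} yields
\begin{equation}\label{eqn:ExtHH}
\Ext^1(\sod,\kn)\iso\HH_1(\cat{C}_Z,M_L)\dual.
\end{equation}

\begin{prop}\label{prop:split}
{\rm (i)} If $\gamma$ vanishes on $\Vis(\cat{C}_Z,M_L)$, then $\pi_\gamma$ has a section which is a morphism of exact functors.

{\rm (ii)} If the restriction of $\pi_\gamma$ to the category of vector bundles has a natural section, then $\gamma$ vanishes on every Hochschild cycle $\sum_ia_i\otimes b_i$ in which the $a_i$ and the $b_i$ are morphisms of vector bundles.
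\end{prop}

\begin{proof}
By the Yoneda lemma, a natural section of $\pi_\gamma$ over a full subcategory of $\Db(Z)$ is the same as a section of the morphism of bimodules $\Hom(\ka,\fun{F}_\gamma(\kb))\to\Hom(\ka,\kb)$ over that subcategory. So (ii) is Lemma \ref{lem:crit} for the full dg-subcategory of $\cat{C}_Z$ formed by the vector bundles.

In (i), the same lemma gives a natural section $s$ on all of $\Db(Z)$, and we have to make it compatible with shifts. The natural sections form a torsor under the vector space $U$ of natural transformations $\id\to\FM{\kn}$. Conjugation by the shift, $(\sigma v)(\ka):=v(\ka[1])[-1]$, acts compatibly on $U$ and on this torsor, and we look for a fixed point. If $u\in U$ satisfies $u-\sigma u=\sigma s-s$, then $s+u$ is one. It is therefore enough to prove that $1-\sigma$ is surjective on $U$.

By Serre duality, an element $v\in U$ is a collection of linear forms $v_\ka$ on $\Hom(\ka,\ka\otimes L)$ such that $v_\kb(f\comp g)=v_\ka((g\otimes\id_L)\comp f)$ for all $f\colon\ka\to\kb\otimes L$ and $g\colon\kb\to\ka$. The truncation functor $\tau$ of $\Db(Z)$ commutes with $(-)\otimes L$, so $v'_\ka(f):=v_{\tau\ka}(\tau f)$ defines another element $v'\in U$. Clearly $v'$ vanishes on the objects with cohomology in positive degrees, and $v'':=v-v'$ vanishes on those with cohomology in non-positive degrees. Thus on each object only finitely many terms of
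\[
u:=\sum_{j\ge0}\sigma^jv''-\sum_{j<0}\sigma^jv'
\]
are non-zero. So $u\in U$, and $u-\sigma u=v''+v'=v$.
\end{proof}

Suppose that $\FM{\gamma}=0$ for all $\gamma\in\Ext^1(\sod,\kn)$. Then \eqref{eqn:ext} is a split short exact sequence on each object, and we regard it as an extension of $\id$ by $\FM{\kn}$. As usual, an \emph{equivalence} of extensions is an isomorphism of the middle terms inducing the identity on the outer ones.

\begin{lem}\label{lem:Baer}
Under this assumption, the extension attached to $\gamma'-\gamma$ is the Baer difference of those attached to $\gamma'$ and $\gamma$. Hence the latter two are equivalent if and only if $\pi_{\gamma'-\gamma}$ has a section. This holds both for morphisms of exact functors and for natural transformations over any full subcategory of $\Db(Z)$.
\end{lem}

\begin{proof}
Complete $(\gamma,\gamma')$ to a distinguished triangle $\kn^{\oplus2}\to\kg\to\sod\to\kn^{\oplus2}[1]$. It maps to the triangles \eqref{eqn:tri} for $\gamma$, $\gamma'$ and $\gamma'-\gamma$, by the identity on $\sod$ and by $\mathrm{pr}_1$, $\mathrm{pr}_2$ and $\mathrm{pr}_2-\mathrm{pr}_1$ on $\kn^{\oplus2}$. On each object of $\Db(Z)$ the four triangles give split short exact sequences. So the induced morphisms of exact functors identify $\FM{\kg}$ with the fibre product of $\fun{F}_\gamma$ and $\fun{F}_{\gamma'}$ over $\id$, and $\fun{F}_{\gamma'-\gamma}$ with the push-out of $\FM{\kg}$ along $\mathrm{pr}_2-\mathrm{pr}_1$. This is the definition of the Baer difference.
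\end{proof}

\section{Products with projective spaces and the classification}\label{sect:class}

We now prove Theorem \ref{thm:main1}. We apply Section \ref{subsect:functors} to $Z=X\times\PP^m$ and $L=\ko_X\boxtimes\ko(m+1)$, so that $\kn$ is as in the introduction. Let $x_0,\dots,x_m$ be homogeneous coordinates and let $K$ be the function field of $\PP^m$. We trivialize $\ko(1)$ at the generic point by $x_0$. In this way
\[
R_b:=H^0(\PP^m,\Omega^b(m+1))\qquad(0\le b\le m)
\]
becomes a subspace of $\Omega_K^b$, and restriction to $X_K$ gives a map
\[
\rho\colon\HH_1(\cat{C}_Z,M_L)\longrightarrow\HH_1(\cat{C}_{X_K})=\bigoplus_k\HH_{-k}(X)\otimes\Omega_K^{k+1}.
\]
By Bott's theorem \cite{Bo}, $\Omega^b(m+1)$ has no higher cohomology, and $R_b$ is the irreducible representation of $\mathrm{SL}_{m+1}$ given by the partition $(m+1-b,1^b)$. These representations are pairwise non-isomorphic.

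\begin{lem}\label{lem:rho}
The map $\rho$ is injective and its image is $W_m(X)$.
\end{lem}

\begin{proof}
By the Hochschild--Kostant--Rosenberg isomorphism,
\[
\Ext^1(\sod,\kn)\iso\bigoplus_{p+q=d+1}H^q(Z,\wedge^pT_Z\otimes\omega_Z\otimes L^{-1})\iso\bigoplus_pH^{p-1}(Z,\Omega^p_Z\otimes L)\dual.
\]
By the K\"unneth formula and Bott vanishing, the last space is isomorphic to $W_m(X)\dual$. In view of \eqref{eqn:ExtHH}, the source of $\rho$ has the same finite dimension as $W_m(X)$. So it is enough to show that the image of $\rho$ contains $W_m(X)$.

Let $\cat{P}$ be the linear category of the line bundles $\ko(i)$ on $\PP^m$, with the bimodule $\Hom(-,-\otimes\ko(m+1))$. Given linear forms $l_0,\dots,l_b$ and a form $f$ of degree $m-b$, consider the Hochschild chain
\[
z:=\sum_{w\in\mathfrak{S}_{b+1}}\mathrm{sgn}(w)\,(fl_{w(0)})\otimes l_{w(1)}\otimes\dots\otimes l_{w(b)}.
\]
Here the last $b$ factors are the consecutive arrows between $\ko,\ko(1),\dots,\ko(b)$, and the first goes from $\ko(b)$ to $\ko(m+1)$. Each face map multiplies two of the linear forms, hence kills $z$ by antisymmetry. Thus $z$ is a cycle, and its image in $\HH_b(K)=\Omega^b_K$ is
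\[
f\sum_{i=0}^b(-1)^il_i\,dl_0\wedge\dots\wedge\widehat{dl_i}\wedge\dots\wedge dl_b.
\]
These forms span $R_b$, by the exactness of the Koszul complex. Taking shuffle products with classes in $\HH_{1-b}(\cat{C}_X)$ and applying the external product $\cat{C}_X\otimes\cat{P}\to\cat{C}_Z$, we see that the image of $\rho$ contains $\HH_{1-b}(X)\otimes R_b$.
\end{proof}

From now on we identify $\HH_1(\cat{C}_Z,M_L)$ with $W_m(X)$ through $\rho$. Then \eqref{eqn:ExtHH} is the isomorphism in the statement of Theorem \ref{thm:main1}.

\begin{cor}\label{cor:upper}
We have $\Vis(\cat{C}_Z,M_L)\subseteq W_m^{\alg}(X)$. Moreover, $\FM{\gamma}=0$ for every $\gamma\in\Ext^1(\sod,\kn)$.
\end{cor}

\begin{proof}
The map $\rho$ preserves visible classes, so the inclusion follows from Proposition \ref{prop:dev}(i). For $\ka\in\Db(Z)$, the morphism $\FM{\gamma}(\ka)$ is the image of $\id_\ka$ under $\gamma\colon\cat{C}_Z\to M_L\dual[1]$. It is therefore the linear form on $\Hom(\ka,\ka\otimes L[-1])$ obtained by evaluating $\gamma$ on Hochschild chains with a single factor. Their classes vanish by Proposition \ref{prop:dev}(ii) and the injectivity of $\rho$.
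\end{proof}

The opposite inclusion holds in a stronger form.

\begin{prop}\label{prop:lower}
The space $W_m^{\alg}(X)$ is spanned by the classes of Hochschild cycles $\sum_ia_i\otimes b_i$ in which the $a_i$ and the $b_i$ are morphisms of vector bundles on $Z$. In particular, $\Vis(\cat{C}_Z,M_L)=W_m^{\alg}(X)$.
\end{prop}

\begin{proof}
We can assume $m>0$. Consider the following data: a smooth projective variety $S$ of dimension $m$, a vector bundle $\kg$ on $X\times S$, a finite morphism $\varphi\colon S\to\PP^m$ and, setting $H:=\varphi^*\ko(1)$, an element
\[
u=\sum_ia_i\otimes b_i\in\ker\bigl(H^0(S,H^m)\otimes H^0(S,H)\to H^0(S,H^{m+1})\bigr).
\]
If we regard $b_i$ as a morphism $\ko_S\to H$ and $a_i$ as a morphism $H\to H^{m+1}$, then $u$ is a Hochschild cycle of the category of line bundles on $S$, with coefficients in $\Hom(-,-\otimes H^{m+1})$. Since $\varphi$ is finite and flat, the functor $\kb\mapsto(\id\times\varphi)_*(\kg\otimes p_S^*\kb)$ takes values in vector bundles on $Z$. By the projection formula it turns the twist by $H^{m+1}$ into the twist by $L$. So it sends $u$ to a cycle as in the statement. By Lemma \ref{lem:trace}, the class of this cycle is
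\begin{equation}\label{eqn:class}
\sum_k(\id\otimes\Tr_\varphi)(\ch^{(k)}(\kg)\wedge\eta_u),\qquad\text{where }\ \eta_u:=\sum_ia_i\,db_i\in H^0(S,\Omega_S^1\otimes H^{m+1}).
\end{equation}

Let $V$ be the span of the classes \eqref{eqn:class}, for all choices of the data. It is contained in $W_m^{\alg}(X)$. It is stable under $\mathrm{SL}_{m+1}$, because we can compose $\varphi$ with a linear transformation. As the $R_b$ are irreducible and pairwise non-isomorphic, $V=\bigoplus_{k=0}^{m-1}V_k\otimes R_{k+1}$ for some subspaces $V_k\subseteq\HH^{\alg}_{-k}(X)$.

Assume that one of these inclusions is strict, and pick a linear form $\lambda$ on $\HH_{-k}(X)$ vanishing on $V_k$ but not on $\HH_{-k}^{\alg}(X)$. By Lemma \ref{lem:cycles}(ii), we can choose $S$ and $\kg$ such that the holomorphic $k$-form $\alpha:=(\lambda\otimes\id)(\ch^{(k)}(\kg))$ is not zero. For all $\varphi$ and $u$ we then have
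\begin{equation}\label{eqn:van}
\Tr_\varphi(\alpha\wedge\eta_u)=0.
\end{equation}
By Serre vanishing, a high power $H$ of an ample line bundle on $S$ is very ample and satisfies
\begin{gather}
H^1(S\times S,\ki_\Delta^2\otimes(H^m\boxtimes H))=0,\label{eqn:Serre1}\\
H^i(S,\Omega^1_S\otimes H^j)=0\quad\text{for all }i,j>0,\label{eqn:Serre2}
\end{gather}
where $\ki_\Delta$ is the ideal of the diagonal. Let $\varphi$ be defined by $m+1$ general sections of $H$. The map $u\mapsto\eta_u$ is the Gaussian map (see \cite{W})
\[
H^0(S\times S,\ki_\Delta\otimes(H^m\boxtimes H))\longrightarrow H^0(S,\Omega_S^1\otimes H^{m+1})
\]
induced by $\ki_\Delta\to\ki_\Delta/\ki_\Delta^2$. It is surjective by \eqref{eqn:Serre1}.

Take a general point $y\in\PP^m$, so that $\varphi$ is \'etale over $y$ and $\alpha(s)\ne0$ for some $s\in\varphi^{-1}(y)$. Since $k<m$, there is a cotangent vector $\xi$ at $s$ with $\alpha(s)\wedge\xi\neq0$. The fibre $\varphi^{-1}(y)$ is a complete intersection of $m$ sections of $H$. By \eqref{eqn:Serre2}, $H^i(S,\Omega^1_S\otimes H^{m+1-i})=0$ for $1\le i\le m$. The Koszul resolution then shows that a global section of $\Omega_S^1\otimes H^{m+1}$ can be prescribed arbitrarily on the fibre. So we can find $u$ such that $\eta_u$ is a non-zero multiple of $\xi$ at $s$ and vanishes at the other points of $\varphi^{-1}(y)$. The value of $\Tr_\varphi(\alpha\wedge\eta_u)$ at $y$ is a sum over the fibre with exactly one non-zero term. This contradicts \eqref{eqn:van}.
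\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Corollary \ref{cor:upper}, Lemma \ref{lem:Baer} applies. If $c\gamma'-\gamma$ vanishes on $W_m^{\alg}(X)$, then it vanishes on all visible classes. By Proposition \ref{prop:split}(i) and Lemma \ref{lem:Baer}, there is an isomorphism of exact functors $\fun{F}_\gamma\iso\fun{F}_{c\gamma'}$. As $\ke_{c\gamma'}\iso\ke_{\gamma'}$, we get $\fun{F}_\gamma\iso\fun{F}_{\gamma'}$.

Conversely, let $\theta\colon\fun{F}_\gamma\to\fun{F}_{\gamma'}$ be an isomorphism. For a vector bundle $\ka$, both $\fun{F}_\gamma(\ka)$ and $\fun{F}_{\gamma'}(\ka)$ have cohomology $\ka$ in degree $0$ and $\ka\otimes\omega_Z\otimes L^{-1}$ in degree $-d$, and \eqref{eqn:ext} consists of the truncation maps. Hence $H^0(\theta)$ and $H^{-d}(\theta)$ amount to two natural automorphisms of the identity functor on vector bundles. Such an automorphism is multiplication by a scalar. Indeed, it is given by the same scalar on all powers of a very ample line bundle, and every vector bundle is a quotient of a direct sum of these powers. So there are $a,b\in\CC^*$ such that
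\[
\pi_{\gamma'}\comp\theta=a\,\pi_\gamma\qquad\text{and}\qquad\theta\comp\iota_\gamma=b\,\iota_{\gamma'}
\]
on vector bundles. Multiplying the first two arrows of the triangle \eqref{eqn:tri} for $\gamma'$ by $b$ and $a^{-1}$, we get the triangle for $c\gamma'$, where $c:=a/b$. Therefore the extensions attached to $\gamma$ and $c\gamma'$ are equivalent over the category of vector bundles. By Lemma \ref{lem:Baer}, $\pi_{c\gamma'-\gamma}$ has a natural section over that category. By Propositions \ref{prop:split}(ii) and \ref{prop:lower}, $c\gamma'-\gamma$ vanishes on $W_m^{\alg}(X)$.
\end{proof}

\begin{remark}\label{rmk:curves}
If $X$ is an elliptic curve and $m=0$, then $W_0(X)$ has dimension $1$ and $W_0^{\alg}(X)=0$. If $X$ is a point and $m=1$, then $W_1(X)=W_1^{\alg}(X)$ has dimension $1$. This explains why the two similar constructions in \cite[Thm.\ 1.1 and Example 3.4]{CS2} have opposite outcomes.
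\end{remark}

\section{The Hodge conjecture and uniqueness in families}\label{sect:Hodge}

Here we derive Theorem \ref{thm:main2} and work out the case of surfaces. We first record the description of the kernels of $\fun{F}_{X,m}=\fun{F}_0$.

\begin{cor}\label{cor:kernels}
The kernels of $\fun{F}_{X,m}$ are, up to isomorphism, the objects $\ke_\gamma$ with $\gamma$ in the annihilator of $W_m^{\alg}(X)$. The isomorphism classes other than that of $\ke_0$ correspond bijectively to the lines in this annihilator. In particular, $\fun{F}_{X,m}$ has only the expected kernels if and only if $\HH^{\alg}_{-k}(X)=\HH^{\Hdg}_{-k}(X)$ for $0\le k<m$.
\end{cor}

\begin{proof}
By \cite[Thm.\ 1.2]{CS2}, kernels of isomorphic functors have isomorphic cohomology sheaves. So every kernel of $\fun{F}_{X,m}$ is some $\ke_\gamma$, and $\gamma$ is unique up to a non-zero scalar. Now apply Theorem \ref{thm:main1}.
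\end{proof}

\begin{lem}\label{lem:niveau}
We have $\HH^{\alg}_{-k}(X)=\HH^{\Hdg}_{-k}(X)$ for all $k\ge0$ if and only if $\Niv^pH^j(X)=\Con^p_{\Hdg}H^j(X)$ whenever $0\le 2p\le j$.
\end{lem}

\begin{proof}
Only the direct implication needs an argument. Fix $j$ and drop $H^j(X)$ from the notation. For $2p>j$ we have $\Con^p_{\Hdg}=0$, and we put $\Niv^p:=0$. Observe that $\Niv^{p+1}\subseteq\Niv^p$. Indeed, if $\dim S=k-2$, then restriction to $S\times\PP^1\times\{\mathrm{pt}\}$ followed by push-forward is a surjection $H^k(S\times\PP^1\times\PP^1,\QQ)\to H^{k-2}(S,\QQ)$ induced by an algebraic correspondence.

We proceed by descending induction on $p$. Polarizable Hodge structures are semisimple, so $\Con^p_{\Hdg}=\Niv^p\oplus T$ for a Hodge substructure $T$. By assumption $T^{p,j-p}=0$. Hence $T\subseteq\Con^{p+1}_{\Hdg}=\Niv^{p+1}\subseteq\Niv^p$, and so $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
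The spaces $\HH_0^{\alg}(X)\subseteq\HH_0^{\Hdg}(X)$ are the complexifications of the spaces of rational algebraic classes and of rational Hodge classes. So (i) is the case $m=1$ of Corollary \ref{cor:kernels}.

As for (ii), if $\fun{F}_{X,m}$ has only the expected kernels for all $m$, then $\Niv^p=\Con^p_{\Hdg}$ on the cohomology of $X$, by Corollary \ref{cor:kernels} and Lemma \ref{lem:niveau}. Since $\Con^p$ lies between the two, the generalized Hodge conjecture holds for $X$.

For the converse we need that this conjecture, for all varieties, implies $\Niv^p=\Con^p$. This is well known (compare \cite[Prop.\ 1.1]{V}), and the argument is as follows. By \cite[Cor.\ 8.2.8]{D}, $\Con^pH^{2p+k}(X)$ is the sum of the images of the Gysin maps $H^k(Y,\QQ)\to H^{2p+k}(X,\QQ)$, where $Y$ is smooth and projective of dimension $\dim X-p$. Choose a smooth projective variety $S$ of dimension $k$ with a morphism $S\to Y$ which is injective on $H^k$. One can take a complete intersection in $Y$ (a point, if $k=0$) when $k\le\dim Y$, and the product of $Y$ with a projective space otherwise. The injection $H^k(Y,\QQ)\to H^k(S,\QQ)$ has a left inverse as a morphism of Hodge structures. By the Hodge conjecture for $S\times Y$, this left inverse is induced by an algebraic cycle with rational coefficients. Composing it with the Gysin map, we see that the image of the latter lies in $\Niv^pH^{2p+k}(X)$. Hence $\Niv^p=\Con^p=\Con^p_{\Hdg}$, and Corollary \ref{cor:kernels} concludes the proof.
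\end{proof}

\begin{remark}
(i) As $\HH_{-k}(X)=0$ for $k>\dim X$, the single value $m=\dim X+1$ suffices in Theorem \ref{thm:main2}(ii).

(ii) For $m=1$ we have $W_1(X)\iso\HH_0(X)\oplus\HH_1(X)^{\oplus3}$. Through the intersection pairing, a class $\beta\in\bigoplus_pH^{p,p}(X)$ defines a linear form on the first summand, hence a kernel $\ke_\beta$. This kernel is isomorphic to $\ke_0$ if and only if $\beta=0$. Its functor is isomorphic to $\fun{F}_{X,1}$ if and only if $\beta$ has intersection number zero with all algebraic cycles. For the class of an algebraic cycle, the kernel thus detects homological equivalence, and the functor detects numerical equivalence.
\end{remark}

\begin{cor}\label{cor:K3}
Let $X$ be a smooth projective surface with $H^1(X,\ko_X)=0$ and Picard number $r$. The kernels of $\fun{F}_{X,1}$ other than $\ke_0$ correspond to the lines in a vector space of dimension $h^{1,1}(X)-r$. In particular, for a K3 surface the kernel is unique if and only if $r=20$. The smooth quartics $X\subset\PP^3$ for which $\fun{F}_{X,1}$ has a unique kernel do not form a constructible subset of $|\ko_{\PP^3}(4)|$.
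\end{cor}

\begin{proof}
We have $\HH_1(X)=0$, and $\HH_0^{\alg}(X)$ has codimension $h^{1,1}(X)-r$ in $\HH_0(X)$. So the first two assertions follow from Corollary \ref{cor:kernels}. Among smooth quartics, both those with Picard number $20$ and those with Picard number $1$ are dense (see \cite[Ch.\ 17]{H}). A dense constructible subset of a variety cannot have dense complement.
\end{proof}

\section{The category of exact functors}\label{sect:ExFun}

It remains to prove Theorem \ref{thm:main3}. The following lemma reduces it to the case of the projective line.

\begin{lem}\label{lem:retract}
For every smooth projective variety $X$ of positive dimension there are exact functors $\fun{U}\colon\Db(\PP^1)\to\Db(X)$ and $\fun{V}\colon\Db(X)\to\Db(\PP^1)$ such that $\id$ is a direct summand of $\fun{V}\comp\fun{U}$.
\end{lem}

\begin{proof}
Choose a smooth projective curve $i\colon C\hookrightarrow X$ and two sections of a very ample line bundle on $X$ with no common zero on $C$. They define a rational map $X\dashrightarrow\PP^1$ which is regular near $C$ and restricts to a finite morphism $f\colon C\to\PP^1$. Let $\fun{U}$ be the Fourier--Mukai functor whose kernel is the structure sheaf of the closure of the graph, and set $\fun{V}:=f_*\comp\ld i^*$. Then $\fun{V}\comp\fun{U}\iso f_*\comp f^*\iso(-)\otimes f_*\ko_C$, and the trace exhibits $\ko_{\PP^1}$ as a direct summand of $f_*\ko_C$.
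\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Every epimorphism in a triangulated category has a section, so it is enough to find one without sections in $\ExFun(\Db(X_1),\Db(X_2))$.

Take $Z=\PP^1$ and $\gamma\ne0$, as in Remark \ref{rmk:curves}, and set $\pi:=\pi_\gamma$. By Corollary \ref{cor:upper}, $\pi$ is a split epimorphism on each object. As $\gamma$ does not vanish on $W_1^{\alg}=W_1$, Propositions \ref{prop:split}(ii) and \ref{prop:lower} show that $\pi$ has no natural section.

Let $\fun{U}_i$ and $\fun{V}_i$ be given by Lemma \ref{lem:retract} for $X_i$, and consider
\[
\pi':=\fun{U}_2\,\pi\,\fun{V}_1\colon\fun{U}_2\comp\fun{F}_\gamma\comp\fun{V}_1\longrightarrow\fun{U}_2\comp\fun{V}_1.
\]
This is a split epimorphism on each object, hence an epimorphism of exact functors. A section of $\pi'$ would give one of $\fun{V}_2\,\pi'\,\fun{U}_1=(\fun{V}_2\fun{U}_2)\,\pi\,(\fun{V}_1\fun{U}_1)$. But $\pi$ is a direct summand of this natural transformation, so it would have a section as well, a contradiction.
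\end{proof}

\end{document}
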